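\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{\bf Definition}

\title[The number of powers in Birch's theorem]{The number of powers needed\\
in Birch's completeness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coprime integers $p,q>1$, let $K(p,q)$ be the least $K$ such that every
large integer is a sum of distinct numbers $p^aq^b$ with $b\le K$. The problem
of evaluating $K(p,q)$ goes back to Davenport and Erd\H{o}s. We determine its
order of magnitude for all pairs $(p,q)$, and its value up to an error
$(\log p)^{O(1)}$. For every large $p$, we prove that its maximum over $q$ is
exactly $p-1$.
\end{abstract}

\maketitle

\section{\bf Introduction}

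For a set $A$ of positive integers, let $\Sigma(A)$ be the set of all sums of
finitely many distinct elements of $A$, the empty sum included. The set $A$ is
{\em complete} if $\Sigma(A)$ contains every sufficiently large integer.
Throughout, $p$ and $q$ are coprime integers greater than $1$. They need not be
primes.

Birch \cite{Bi} proved the conjecture of Erd\H{o}s that
$\{p^aq^b\mid a,b\ge0\}$ is complete, and Cassels \cite{Ca} soon gave a much
more general criterion. Davenport observed (see \cite{Bi}) that the exponent $b$
can be kept bounded. One may therefore define
$$
K(p,q)=\min\big\{K\ge0\;\big|\;\{p^aq^b\mid a\ge0,\ 0\le b\le K\}
\text{ is complete}\big\}.
$$
Erd\H{o}s raised the question of the value of $K(p,q)$, which he expected to be
very hard to find (see \cite{He,FC}). The first explicit upper bound, an
iterated exponential in $p$ and $q$, is due to Hegyv\'ari \cite{He}. It was
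lowered by Fang \cite{Fa} and by Chen and Fang \cite{CF,FC}, the last of these
bounds being triply exponential. Bergelson and Simmons \cite{BS} proved that
$$
K(p,q)\le 4p-5,
$$
which is the best general bound known to us. From below, counting gives
$K(p,q)\ge\log_2p-1$.

We shall define an elementary quantity $\kappa=\kappa(p,q)\le p-2$ and prove that
$$
\kappa\le K(p,q)\le 2\kappa+2,\qquad K(p,q)=\kappa+O\big((\log p)^{13}\big)
$$
for all pairs $(p,q)$. We shall also prove that, for all large $p$,
$$
\max_qK(p,q)=p-1,
$$
and find the exact value of $K(p,q)$ when $q\equiv\pm1\pmod p$ and when $q$ is
very close to a power of $p$. We do not obtain an exact formula for every pair.

The letters $D$ and $Z$ always denote finite sets of positive integers prime to
$p$. For $0\le m\le n\le\infty$ we put
$$
D[m,n)=\{p^ad\mid d\in D,\ m\le a<n\}.
$$
Distinct pairs $(a,d)$ give distinct elements of this set. With
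$D_K=\{1,q,\dots,q^K\}$, the set occurring in the definition of $K(p,q)$ is
$D_K[0,\infty)$. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for
its distance to the nearest integer, and we put
$$
\theta=\frac{\log q}{\log p},\qquad
\tau=\|\theta\|\log p=\min_{j\in\Z}|\log(q/p^j)|.
$$
Note that $\tau>0$. All implied constants are absolute.

\section{\bf Two obstructions and plan of the paper}
\label{S2}

Suppose that $D[0,\infty)$ is complete. Reducing modulo $p$, we see that
\begin{equation}
\Sigma(D)\text{ meets every residue class modulo }p. \tag{C}
\end{equation}
A second condition comes from the size of the elements. Let $x=p^ad'$ with
$d'\in D$ and $x\ge\max D$. For $d\in D$, the first term of the sequence
$d,pd,p^2d,\dots$ which is at least $x$ equals $xp^{\{\log_p(d/d')\}}$. The
elements of $D[0,\infty)$ smaller than $x$ therefore add up to
\begin{equation}
\label{eq1}
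\frac{x}{p-1}\sum_{d\in D}p^{\{\log_p(d/d')\}}-\frac1{p-1}\sum_{d\in D}d.
\end{equation}
No subset sum is both larger than \eqref{eq1} and smaller than $x$. Letting $a$
tend to infinity, we obtain
\begin{equation}
\sum_{d\in D}p^{\{\log_p(d/d')\}}\ge p-1\quad\text{for every }d'\in D. \tag{G}
\end{equation}

Each of (C) and (G) is preserved when $D$ is enlarged, or multiplied by an
integer prime to $p$. Both hold when $|D|\ge p-1$. This is clear for (G). For
(C), note that adding $\{0,d\}$, with $d$ prime to $p$, enlarges every nonempty
proper subset of $\Z/p\Z$.

\begin{defi}
Let $\kappa_1$ and $\kappa_2$ be the least integers $K\ge0$ for which $D_K$
satisfies (C) and (G) respectively, and let $\kappa=\max(\kappa_1,\kappa_2)$.
\end{defi}

Explicitly, $\kappa_2$ is the least $K$ such that
$\sum_{b=0}^Kp^{\{(b-c)\theta\}}\ge p-1$ for $c=0,\dots,K$. We have just seen
that
\begin{equation}
\label{eq2}
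\kappa\le K(p,q)\qquad\text{and}\qquad\kappa\le p-2.
\end{equation}

For $q=2$ we have $K(p,2)=\kappa=\lceil\log_2p\rceil-1$, because (C) then says
that $\Sigma(D_K)$ contains all the digits in base $p$. In general, however, the
two conditions are not sufficient.

\begin{prop}
\label{lower}
Let $p\ge4$. If $q\equiv\pm1\pmod p$, or if $\tau\le1/(10p^2)$, then
$K(p,q)\ge p-1$.
\end{prop}

\begin{proof}
Let $D=D_{p-2}$, and call a positive integer {\em missing} if it is not in
$\Sigma(D[0,\infty))$. We need infinitely many missing integers.
\smallskip

Case 1: $q\equiv\pm1\pmod p$.

Let $S_0$ be the set of $d\in D$ with $d\equiv-1\pmod p$, and let $\sigma_0$ be
its sum. The sum of a set $S\subset D$ is congruent to
$\sigma_0+|S\triangle S_0|$ modulo $p$. As $|D|=p-1$, it is congruent to
$\sigma_0$ only when $S=S_0$. Hence $pN+\sigma_0$ is missing whenever $N$ is.
Finally $2$ is missing, since $p,q\ge3$.
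\smallskip

Case 2: $\tau\le1/(10p^2)$.

Write $\tau=|\log(q/p^j)|$, where necessarily $j\ge1$, and put $\eta=1/(8p)$ and
$\ell=j(p-2)$. Call $a+jb$ the {\em level} of $p^aq^b$. An element of
$D[0,\infty)$ of level $i$ lies between $(1-\eta)p^i$ and $(1+\eta)p^i$. There
are $p-1$ such elements if $i\ge\ell$, and at most $p-2$ otherwise. So the
elements of level less than $i$ add up to less than $(1+\eta)p^i$, and for
$i=\ell$ to less than $(1+\eta)(1-1/p)p^\ell<(1-7\eta)p^\ell$. Consequently
there is a missing integer between $(1-7\eta)p^\ell$ and $(1-\eta)p^\ell$.

Suppose that $N\in[p^i/2,p^i]$ is missing, with $i\ge\ell$, and let $U$ be the
sum of the elements of level $i+1$. Then
$$
p^{i+2}/2\le N+U<(p^{-2}+1-7\eta)p^{i+2}<(1-\eta)p^{i+2},
$$
so a representation of $N+U$ uses only levels up to $i+1$. If it omitted an
element of level $i+1$, its value would be less than
$U+2\eta p^{i+1}=U+p^i/4$. It must therefore use all of them, and the remaining
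terms represent $N$, which is impossible. Thus $N+U$ is missing, and the step
can be repeated with $i+2$ in place of $i$.
\end{proof}

The remainder of the paper concerns upper bounds. In Section \ref{S3} we show
that a set of subset sums of positive density acquires long arithmetic
progressions when the powers of $p$ are added to it one at a time. This leads to
a criterion for completeness (Proposition \ref{glue}). In Section \ref{S4} we
prove that $O((\log p)^{13})$ consecutive powers of $q$ always yield positive
density (Proposition \ref{block}).

To reach the bound $p-1$, these powers must be set aside over a long range of
exponents $a$, although the other powers may then violate (C) and (G). Section
\ref{S5} explains how to do this. The main results, Theorems \ref{main1} and
\ref{main2}, are stated and proved in Section \ref{S6}.

\section{\bf Tools on subset sums}
\label{S3}

The first lemma is classical (compare \cite{Br}).

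\begin{lemma}
\label{gaps}
Let $s_1,s_2,\dots$ and $W$ be positive integers such that
$s_{n+1}\le s_1+\dots+s_n+W$ for all $n\ge0$. Then for every integer $x\ge0$
there is a sum $\sigma$ of terms with distinct indices such that
$0\le x-\sigma<W$.
\end{lemma}

\begin{proof}
Put $S_n=s_1+\dots+s_n$. We show by induction that the first $n$ terms suffice
when $x<S_n+W$. This is clear for $n=0$. If $S_n+W\le x<S_{n+1}+W$, then
$0\le x-s_{n+1}<S_n+W$, and the induction hypothesis applies to $x-s_{n+1}$.
\end{proof}

\begin{defi}
The set $D$ is {\em ample} if there is $c>0$ such that
$|\Sigma(D[0,n))|\ge cp^n$ for all large $n$.
\end{defi}

\begin{lemma}
\label{CG}
{\rm(i)} If $D$ satisfies {\rm(C)}, then $\Sigma(D[0,n))$ meets every class
modulo $p^n$, for every $n$.

{\rm(ii)} If $D$ satisfies {\rm(G)}, then $\Sigma(D[0,\infty))$ has bounded
gaps.

In both cases $D$ is ample.
\end{lemma}

\begin{proof}
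Assertion (i) follows by induction from
$\Sigma(D[0,n+1))=\Sigma(D[0,n))+p^n\Sigma(D)$. Assertion (ii) follows from
\eqref{eq1} and Lemma \ref{gaps}, applied to the increasing enumeration of
$D[0,\infty)$. Ampleness is obvious in the first case. In the second, it holds
because a subset sum smaller than $p^n$ belongs to $\Sigma(D[0,n))$.
\end{proof}

The next lemma rests on the fact that an iterated additive operation cannot
increase density for ever. The same principle underlies the stability theorems
of \cite{ST} and \cite{HHP}.

\begin{lemma}
\label{AP}
Suppose that $1\in Z$ and that $Z\setminus\{1\}$ is ample. For every integer
$W\ge1$ there are integers $y$ and $0\le a<n$ such that
$$
\{y,\,y+p^a,\,\dots,\,y+Wp^a\}\subset\Sigma(Z[0,n)).
$$
\end{lemma}

\begin{proof}
Take $n$ large and define subsets of $\Sigma(Z[0,n))$ by
$$
Y_0=\Sigma\big((Z\setminus\{1\})[0,n)\big),\qquad
Y_{a+1}=Y_a\cup(Y_a+p^a)\quad(0\le a<n).
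$$
Split $Y_a$ into maximal progressions of difference $p^a$. Each of them
contributes one new element to $Y_{a+1}$. If the conclusion fails, each has at
most $W$ terms, so that $|Y_{a+1}|\ge(1+1/W)|Y_a|$. It follows that
$$
cp^n(1+1/W)^n\le|Y_n|\le p^n\sum_{d\in Z}d,
$$
where $c>0$ does not depend on $n$. This is false for large $n$.
\end{proof}

It is customary to prove completeness by splitting a set into parts which
provide, respectively, residues, bounded gaps and progressions (see
\cite{Ca,BE,BS}). In the following version, the multipliers in $Z$ may serve in
all three parts, at different scales.

\begin{prop}
\label{glue}
Let $1\in Z\subset D$, with $Z\setminus\{1\}$ ample. Assume the following.

{\rm(a)} There is $a_0\ge0$ such that, for every $a\ge a_0$, the set
$\Sigma(D[0,a)\setminus Z[a_0,\infty))$ meets every class modulo $p^a$.

{\rm(b)} There is $W\ge1$ such that, for every $n$ and every integer
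$N\ge N_0(n)$, some $\sigma\in\Sigma(D[0,\infty)\setminus Z[0,n))$ satisfies
$0\le N-\sigma\le W$.

Then $D[0,\infty)$ is complete. Moreover {\rm(a)} holds if $D\setminus Z$
satisfies {\rm(C)}, and {\rm(b)} holds if $D\setminus Z$ satisfies {\rm(G)}.
\end{prop}

\begin{proof}
The last sentence follows from Lemma \ref{CG}. We may assume that $W$ is an
integer. Apply Lemma \ref{AP} and multiply by $p^{a_0}$. This gives $y$ and
$a_0\le a<n$ such that $y+rp^a\in\Sigma(Z[a_0,n))$ for $0\le r\le W$.

Let $N$ be large. By (a), the finite set
$\Sigma(D[0,a)\setminus Z[a_0,\infty))$ contains some $\sigma'\equiv N-y$ modulo
$p^a$. By (b), the large integer $(N-y-\sigma')/p^a$ equals $\sigma+r$, with
$\sigma\in\Sigma(D[0,\infty)\setminus Z[0,n))$ and $0\le r\le W$. Hence
$$
N=\sigma'+(y+rp^a)+p^a\sigma.
$$
The three summands are subset sums of
$$
D[0,a)\setminus Z[a_0,\infty),\qquad Z[a_0,n),\qquad
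D[a,\infty)\setminus Z[a,a+n)
$$
respectively, and these sets are pairwise disjoint.
\end{proof}

\section{\bf A short ample block of powers of $q$}
\label{S4}

A short block of powers of $q$ need not satisfy either (C) or (G). We shall
therefore work with differences of two subset sums in place of single terms. By
a {\em signed sum of length $h$} we mean an integer
$$
\sum_{b=0}^{h-1}\eta_bp^{\alpha_b}q^b,\qquad\eta_b\in\{-1,0,1\},\quad
\alpha_b\in\Z,\quad\alpha_b\ge0.
$$
We use Markov's inequality \cite[Section 5.1]{BoE}: if $f$ is a real polynomial
of degree at most $H$ and $I$ is a compact interval of length $y>0$, then
$\max_I|f'|\le(2H^2/y)\max_I|f|$.

\begin{lemma}
\label{phase}
There is an integer $h=O((\log p)^{12})$ with the following property. For every
real $t>0$ there are a signed sum $w$ of length $h$ and $n\in\Z$ such that
$3t/4\le p^nw\le t$.
\end{lemma}

\begin{proof}
Let $m=\lceil\log_2p\rceil$, and choose an integer $H=O(m^2\log2m)$ such that
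$2^{H+1}>(H+2)^{m^2}$. We begin with the pigeonhole argument of Bloch and
P\'olya \cite{BP}. There are $2^{H+1}$ polynomials of degree at most $H$ with
coefficients in $\{0,1\}$, and their first $m$ Taylor coefficients at $1$ are
integers in $[0,(H+1)^m]$. Two of them therefore share these coefficients. Their
difference $f\ne0$ has coefficients in $\{-1,0,1\}$ and is divisible by
$(X-1)^m$. In particular $H\ge m$.

By Dirichlet's theorem there are integers $1\le s\le\lceil4\log p\rceil$ and
$j\ge0$ with $|\log(q^s/p^j)|\le1/4$. Let $u$ be the larger and $v$ the smaller
of $q^s$ and $p^j$, and write $\rho=u/v=1+\varepsilon$, so that $1<\rho<4/3$.
Put $T=128H^5$ and $h=sT+1=O((\log p)^{12})$. The numbers
$v^T\rho^i=u^iv^{T-i}$, $0\le i\le T$, have the form $p^\alpha q^b$ with
distinct exponents $b<h$. Replacing $t$ by $t/v^T$, we are reduced to finding a
polynomial $F$ of degree at most $T$, with coefficients in $\{-1,0,1\}$, such
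that
\begin{equation}
\label{eq3}
3t/4\le|F(\rho)|\le t.
\end{equation}
Here we may first multiply $t$ by any integral power of $p$.
\smallskip

Case 1: $\varepsilon\ge1/(64H^4)$.

Then $\rho^T\ge e^{T\varepsilon/2}\ge e^H\ge p$. Assume that $1\le t<p$ and take
$F=X^i$, where $i$ is the largest integer with $\rho^i\le t$.
\smallskip

Case 2: $\varepsilon<1/(64H^4)$.

Let $M(y)$ be the maximum of $|f|$ on $[1,1+y]$, and put
$y_0=16H^2\varepsilon$ and $y_1=64H^4\varepsilon<1$. Taylor's formula at $1$,
followed by $m$ applications of Markov's inequality on $[1,1+y_1]$, gives
$$
0<M(y_0)\le y_0^m\left(\frac{2H^2}{y_1}\right)^mM(y_1)
=2^{-m}M(y_1)\le\frac{M(y_1)}p.
$$
We may thus assume that $M(y_0)<t\le M(y_1)$. Let $y$ be the least number with
$M(y)=t$. Then $y_0<y\le y_1$ and $|f(1+y)|=t$. Let $k$ be the largest integer
with $\rho^k\le1+y$. We have $1\le k\le y/\varepsilon\le64H^4$ and
$0\le1+y-\rho^k\le2\varepsilon$. On $[1,1+y]$ we have $|f|\le t$, whence
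$|f'|\le2H^2t/y_0=t/(8\varepsilon)$. Therefore $F(X)=f(X^k)$ satisfies
\eqref{eq3}.
\end{proof}

\begin{prop}
\label{block}
The set $\{q,q^2,\dots,q^z\}$ is ample for some $z=O((\log p)^{13})$.
\end{prop}

\begin{proof}
Let $L=\lceil\log p/\log(3/2)\rceil$ and $z=Lh$, with $h$ as in Lemma
\ref{phase}. For $0\le l<L$, apply that lemma with $t=(3/2)^lq^{-1-lh}$ and
multiply the resulting signed sum by $q^{1+lh}$. We get a positive integer $w_l$
which involves only the exponents $b$ with $lh<b\le(l+1)h$, each at most once,
and such that
$$
\tfrac34(3/2)^l\le p^{n_l}w_l\le(3/2)^l
$$
for some $n_l\in\Z$.

Every interval $[4x/3,2x]$ with $x>0$ contains a number $(3/2)^lp^n$, where
$0\le l<L$ and $n\in\Z$. So for large $x$, the interval $[x,2x]$ contains a
number $p^aw_l$ with $a\ge0$. List the numbers $p^aw_l$ ($a\ge0$, $0\le l<L$),
with multiplicity, as $s_1\le s_2\le\cdots$. For large $i$ we have
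$s_{i+1}\le2s_i$, so the sequence $s_{i+1}-(s_1+\dots+s_i)$ is eventually
nonincreasing. Lemma \ref{gaps} thus applies with some $W$. It shows that at
least $p^n/W$ integers in $[0,p^n)$ have the form
\begin{equation}
\label{eq4}
\sum_{l<L}\sum_{a<n}\delta_{l,a}p^aw_l,\qquad\delta_{l,a}\in\{0,1\}.
\end{equation}

Write $w_l=w_l^+-w_l^-$ by separating the positive and negative terms, and add
the constant $\sum_{l<L}\sum_{a<n}p^aw_l^-$ to \eqref{eq4}. Each pair $(l,a)$
now contributes either $p^aw_l^+$ or $p^aw_l^-$, and no term $p^\alpha q^b$
occurs twice. Hence $\{q,\dots,q^z\}[0,n+\alpha_0)$ has at least $p^n/W$ subset
sums, where $\alpha_0$ is the largest exponent of $p$ occurring in the $w_l$.
\end{proof}

\section{\bf Setting a block of exponents aside}
\label{S5}

We first check that (C) and (G) hold with many fewer than $p$ powers of $q$,
except in two situations.

\begin{lemma}
\label{room}
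Let $p\ge4$.

{\rm(i)} If $q\not\equiv\pm1\pmod p$, then $\kappa_1<2p/3$.

{\rm(ii)} We have $\kappa_2<p-\min(p/16,\,p^2\tau/32)$.
\end{lemma}

\begin{proof}
(i) Let $X\subset\Z/p\Z$ be nonempty, let $d$ be prime to $p$, and put
$X'=X+\{0,d\}$. We claim that
$$
|X'+\{0,qd\}|\ge\min(p,|X|+3).
$$
This is clear if $|X'|\ge p-1$ or $|X'|\ge|X|+2$. Otherwise $|X'|=|X|+1$, so
$X'$ is a progression of difference $d$ and of length $n\in[2,p-2]$. If
$r\in[2,p-2]$ is the residue of $q$, then
$|(X'+qd)\setminus X'|=\min(n,p-n,r,p-r)\ge2$, and the claim follows. Thus
$\lceil(p-1)/3\rceil$ pairs of consecutive powers of $q$ suffice for (C), and
$\kappa_1\le2\lceil(p-1)/3\rceil-1<2p/3$.
\smallskip

(ii) Put $\gamma=\min(1/4,p\tau/8)$ and $k=\lceil\gamma/\tau\rceil$. If $k>1$,
then $\gamma\le k\tau\le2\gamma\le(\log p)/2$. In all cases, therefore,
$k\le p/4$ and $\|k\theta\|\log p\ge\gamma$. Let
$n=\lceil p-\gamma p/4\rceil\ge3p/4$, fix an integer $c$, and consider the
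numbers $p^{\{(b-c)\theta\}}$, $0\le b<n$. Of any two whose indices differ by
$k$, one is at least $p^{\|k\theta\|}\ge1+\gamma$. So at least $(n-k)/2\ge p/4$
of them are at least $1+\gamma$, and the sum of all of them is at least
$n+\gamma p/4\ge p$. Hence $\kappa_2\le n-1$.
\end{proof}

For the rest of this section, $p$ exceeds a suitable absolute constant, and
$$
D=D_{p-1},\qquad Z=D_z,\qquad\text{where }z+1\le p/400.
$$
We shall verify the hypotheses of Proposition \ref{glue} when Lemma \ref{room}
leaves too little room. Put $P=\{0,\dots,p-1\}$ and $E=\{z+1,\dots,p-1\}$. A set
$B\subset P$ is called {\em free} if $1\le|B|\le p-1$, and {\em central} if
$p/25\le|B|\le24p/25$.

Both proofs below expand a number digit by digit. The $i$th digit is represented
by a set $B_i\subset P$ and, to first order, prescribes only $|B_i|$. Exchanging
a free set for another of the same size lets us steer a later digit. In this way
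all the sets become central after a bounded number of steps, and central sets
can be taken inside $E$. We shall use the following fact.
\begin{equation}
\label{eq5}
\begin{gathered}
\text{If $J\ge1$ and $J'=2J\pm1$, then every integer $n\ge2J^2$}\\
\text{equals $\alpha J+\beta J'$ for some integers $\alpha\ge1$, $\beta\ge0$.}
\end{gathered}
\end{equation}
Indeed, choose $0\le\beta<J$ with $\beta J'\equiv n\pmod J$, and note that
$\beta J'<2J^2$.

\begin{lemma}
\label{padic}
If $q\equiv\pm1\pmod p$, then hypothesis {\rm(a)} of Proposition \ref{glue}
holds.
\end{lemma}

\begin{proof}
Choose $Q=\pm q$ with $Q\equiv1\pmod p$, and write $Q-1=p^jg$ with $j\ge1$ and
$p\nmid g$. For $B\subset P$, put $s(B)=\sum_{b\in B}Q^b$ and
$t(B)=\sum_{b\in B}b$. The binomial theorem gives
\begin{equation}
\label{eq6}
s(B)\equiv|B|+p^jg\,t(B)\pmod{p^{2j}}.
\end{equation}
On the $c$-element subsets of an interval of $n$ integers, the values of $t$ are
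$c(n-c)+1$ consecutive integers. There are thus at least $p$ values on the free
sets of a given size, and at least $2p+1$ on the central subsets of $E$ of a
given size.

Let $a_0=2j^2+1$, $a\ge a_0$ and $N\in\Z$. We construct
$B_0,\dots,B_{a-1}\subset P$ in turn, always keeping the central ones inside
$E$. At the start of step $\ell$, the number
$$
x_\ell=p^{-\ell}\Big(N-\sum_{i<\ell}p^is(B_i)\Big)
$$
is an integer. We first make at most one of the following exchanges, neither of
which alters a cardinality. A condition on a set with negative index is regarded
as false.
\smallskip

(A) Suppose that $B_{\ell-j}$ is free. By \eqref{eq6}, changing $t(B_{\ell-j})$
by $r$ keeps $x_\ell$ integral and changes it by $-gr$ modulo $p$. Every $r$
modulo $p$ is available. The multiples of $g$ form a nontrivial subgroup of
$\Z/p\Z$, so each of its cosets meets $[p/4,3p/4]$. We arrange that the residue
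of $x_\ell$ lies in this interval.
\smallskip

(B) Suppose that (A) does not apply, that $j\ge2$, that $B_{\ell-j-1}$ is
central and that $p\mid x_\ell$. We change $t(B_{\ell-j-1})$ by $p$ or by $-p$;
at least one of these is possible within $E$. By \eqref{eq6} and since $j\ge2$,
the number $x_\ell$ stays integral and changes by $\pm g$ modulo $p$. Afterwards
$p\nmid x_\ell$.
\smallskip

We then choose $B_\ell$ with $|B_\ell|$ equal to the least nonnegative residue
of $x_\ell$ modulo $p$. By \eqref{eq6}, $x_{\ell+1}$ is an integer. We make one
exception. If $p\mid N$, we take for $B_0$ either $\varnothing$ or $P$, so as to
have $p\nmid x_1$. This is possible because \eqref{eq6} gives $p\mid s(P)$ and
$2s(P)\equiv2p\not\equiv0\pmod{p^2}$.

Thus $B_0$ or $B_1$ is free. Moreover, as long as the indices stay below $a$,
$$
B_i\text{ free}\ \Longrightarrow\ B_{i+j}\text{ central}\ \Longrightarrow\
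B_{i+2j+1}\text{ free}.
$$
The first implication comes from (A). The second comes from (A) and (B) if
$j\ge2$, and from (A) alone if $j=1$. By \eqref{eq5}, every $B_i$ with
$i\ge a_0$ is central, hence contained in $E$.

Put $E_i=P$ for $i<a_0$ and $E_i=E$ for $i\ge a_0$. We have shown that the sums
$\sum_{i<a}p^is(B_i)$ with $B_i\subset E_i$ cover all classes modulo $p^a$. If
$Q=q$, this is (a). If $Q=-q$, let $O_i$ be the set of odd elements of $E_i$.
Then
$$
s(B_i)+\sum_{b\in O_i}q^b=\sum_{b\in B_i\triangle O_i}q^b,
$$
so the set of sums in (a) is a translate of the one just considered.
\end{proof}

\begin{lemma}
\label{real}
If $\tau<1/(10p)$, then hypothesis {\rm(b)} of Proposition \ref{glue} holds.
\end{lemma}

\begin{proof}
Write $q=p^j\rho$ with $|\log\rho|=\tau$ and $j\ge1$. Let
$\mu=p^{-1}\sum_{b\in P}\rho^b$, $w_b=\rho^b/\mu$ and
$w(B)=\sum_{b\in B}w_b$, so that $w(P)=p$. For $i\ge\ell_0:=j(p-1)$ and
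$b\in P$, the numbers
$$
\mu p^iw_b=p^{i-jb}q^b
$$
are distinct elements of $D[0,\infty)$.

The sequence $(w_b)_{b\in P}$ is strictly monotonic, and $e^{p\tau}<1.11$. Let
$\varepsilon$ be the least of the differences $|w_{b+1}-w_b|$. All these
differences lie in $[\varepsilon,2\varepsilon]$, and $(p-1)\varepsilon\le0.11$,
whence $\varepsilon\le1/(8p)$.

Fix $1\le c\le p-1$. Moving one element at a time by one unit, we see that the
values of $w$ on the $c$-element subsets of $P$, or of $E$, have gaps at most
$2\varepsilon$. For $P$, the extreme values occur at the first $c$ and the last
$c$ elements, and they lie on opposite sides of $c$. The mean of $w_b$ on either
of these sets differs from its mean on the complement by at least
$p\varepsilon/2$. So both extreme values are at distance at least
$c(p-c)\varepsilon/2$ from $c$. Passing from $P$ to $E$ moves one of them by at
most $2\varepsilon(z+1)c\le\varepsilon cp/100$. Consequently the values of $w$
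extend on both sides of $c$ to a distance at least
\begin{equation}
\label{eq7}
\begin{cases}
(p-1)\varepsilon/2&\text{for the free sets of size $c$,}\\
p^2\varepsilon/2500&\text{for the central subsets of $E$ of size $c$.}
\end{cases}
\end{equation}

Define the integer $J$ by $1/8<\varepsilon p^J\le p/8$, and note that $J\ge2$.
Let $N$ be large, and define $\ell_1$ by $p^{\ell_1}\le N/\mu<p^{\ell_1+1}$. We
construct $B_\ell\subset P$ for $\ell=\ell_1,\ell_1-1,\dots,\ell_0$, again
keeping the central sets inside $E$. At the start of step $\ell$, the real
number
$$
x_\ell=p^{-\ell}\Big(\frac N\mu-\sum_{\ell<i\le\ell_1}p^iw(B_i)\Big)
$$
lies in $[0,p+1)$. To move $x_\ell$ {\em inwards} means to increase it if
$x_\ell<p/2$ and to decrease it otherwise. We first make at most one of the
following exchanges, neither of which alters a cardinality. A condition on a set
with index above $\ell_1$ is regarded as false.
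\smallskip

(A) Suppose that $B_{\ell+J}$ is free. Put $y=p^{1-J}/20<2p\varepsilon/5$. We
change $w(B_{\ell+J})$ by an amount between $y$ and $y+2\varepsilon$, in the
direction which moves $x_\ell$ inwards. Then $x_\ell$ moves by at least $p/20$
and at most $3p/10$, and it ends in $[p/20,19p/20+1)$.
\smallskip

(B) Suppose that (A) does not apply and that $B_{\ell+J-1}$ is central. Put
$y=2p^{1-J}<16p\varepsilon$. We change $w(B_{\ell+J-1})$ by an amount between
$y$ and $y+2\varepsilon$, in the direction which moves $x_\ell$ inwards. Then
$x_\ell$ moves by at least $2$ and at most $9/4$, and it ends in $[2,p-1)$.
\smallskip

We then put $c=\lfloor x_\ell\rfloor\in[0,p]$ and choose $B_\ell$ of size $c$
with $c-2\varepsilon\le w(B_\ell)\le c$. This gives
\begin{equation}
\label{eq8}
0\le x_\ell-w(B_\ell)<1+2\varepsilon,
\end{equation}
and hence $0\le x_{\ell-1}<p+1$, as required.

Let us check that these exchanges can be made. A set undergoes each of (A) and
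(B) at most once, and it undergoes (B) only if it is central. The requested
values of $w(B_i)$ therefore stay within $2p\varepsilon/5+4\varepsilon$ of
$|B_i|$ for a free set which is not central, and within $17p\varepsilon$ for a
central set. For large $p$, both distances are allowed by \eqref{eq7}.

The set $B_{\ell_1}$ is free. As long as the indices stay at least $\ell_0$,
$$
B_i\text{ free}\ \Longrightarrow\ B_{i-J}\text{ central}\ \Longrightarrow\
B_{i-2J+1}\text{ free}.
$$
By \eqref{eq5}, we have $B_i\subset E$ for $\ell_0\le i\le\ell_1-2J^2$. Now put
$$
\sigma=\mu\sum_{i=\ell_0}^{\ell_1}p^iw(B_i)
=\sum_{i=\ell_0}^{\ell_1}\sum_{b\in B_i}p^{i-jb}q^b.
$$
By \eqref{eq8} with $\ell=\ell_0$, we have $0\le N-\sigma<2\mu p^{\ell_0}$, a
bound which depends only on $p$ and $q$. In a term of $\sigma$ with $b\le z$,
the exponent of $p$ exceeds $\ell_1-2J^2-\ell_0$, and this tends to infinity
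with $N$. Thus (b) holds.
\end{proof}

\section{\bf The size of $K(p,q)$}
\label{S6}

Our first theorem says that the two obstructions of Section \ref{S2} govern
$K(p,q)$ for every pair.

\begin{thm}
\label{main1}
For all coprime integers $p,q>1$, we have

{\rm(i)} $\max(\kappa_1,\kappa_2)\le K(p,q)\le\kappa_1+\kappa_2+2$, and in
particular $K(p,q)\le2p-2$,

{\rm(ii)} $K(p,q)=\max(\kappa_1,\kappa_2)+O\big((\log p)^{13}\big)$, uniformly
in $q$.
\end{thm}

\begin{proof}
The lower bound is contained in \eqref{eq2}. Let $z$ be any integer for which
$\{q,\dots,q^z\}$ is ample, and take $Z=D_z$ and $D=D_{z+1+\kappa}$. The set
$D\setminus Z=q^{z+1}D_\kappa$ satisfies both (C) and (G). Proposition
\ref{glue} therefore gives
$$
K(p,q)\le\kappa+z+1.
$$
By Lemma \ref{CG} we may take $z=\min(\kappa_1,\kappa_2)+1$, which proves (i).
By Proposition \ref{block} we may take $z=O((\log p)^{13})$, which proves (ii).
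\end{proof}

The second theorem gives the best possible bound in terms of $p$, and nearly
characterizes the extremal pairs.

\begin{thm}
\label{main2}
There is an absolute constant $p_0$ such that, for every $p\ge p_0$ and every
$q>1$ prime to $p$,
$$
K(p,q)\le p-1.
$$
Equality holds if $q\equiv\pm1\pmod p$ or $\tau\le1/(10p^2)$. Conversely, if
equality holds, then $q\equiv\pm1\pmod p$ or $\tau=O((\log p)^{13}/p^2)$.
\end{thm}

\begin{proof}
Take $z$ from Proposition \ref{block}. For large $p$ we have $z+1\le p/400$. Let
$D=D_{p-1}$ and $Z=D_z$, so that $D\setminus Z$ consists of at least $p-p/400$
consecutive powers of $q$. We check the two hypotheses of Proposition
\ref{glue}.

If $q\equiv\pm1\pmod p$, then (a) is given by Lemma \ref{padic}. Otherwise
$D\setminus Z$ satisfies (C), by Lemma \ref{room} (i), and (a) holds again.

If $\tau<1/(10p)$, then (b) is given by Lemma \ref{real}. Otherwise
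$\kappa_2<p-p/320$, by Lemma \ref{room} (ii). So $D\setminus Z$ satisfies (G),
and (b) holds again.

Thus $D[0,\infty)$ is complete, that is, $K(p,q)\le p-1$. The cases of equality
come from Proposition \ref{lower}. Finally, if $q\not\equiv\pm1\pmod p$, then
Lemma \ref{room} and Theorem \ref{main1} (ii) give
$$
K(p,q)\le p-\min(p/16,\,p^2\tau/32)+O\big((\log p)^{13}\big),
$$
from which the converse follows.
\end{proof}

\section{\bf Final remarks}

\begin{enumerate}
\item Section \ref{S3} does not require the multipliers to be powers of one
integer. Since any $p-1$ of them satisfy (C) and (G), Proposition \ref{glue}
shows that $D[0,\infty)$ is complete whenever $1\in D$ and $|D|\ge2p-1$.

\item The constant $p_0$ is effective but very large, and we have not tried to
reduce the exponent $13$. For $4\le p<p_0$ we only obtain
$p-1\le\max_qK(p,q)\le2p-2$.

\item Proposition \ref{lower} and \eqref{eq2} show that $K(p,q)$ can exceed
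$\kappa$. We know of no pair for which it exceeds $\kappa+1$, and we leave open
whether $K(p,q)-\kappa$ is bounded.
\end{enumerate}

\end{document}
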